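\documentclass[10pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Psf}{\mathsf{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cat}{{}^\frown}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{Preservation properties of problems and the Turing jump}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Downey, Greenberg, Harrison-Trainor, Patey and Turetsky showed that four weakness properties of a problem are equivalent: avoiding 1 cone, avoiding $\omega$ cones, preserving 1 non-$\Sigma^0_1$ definition, and preserving 1 hyperimmunity. We derive their theorem from a single finite extension construction, a form of the Posner--Robinson theorem for pairs of sets that no c.e.\ set separates. The proof is self-contained, and uses neither a priority argument nor enumeration degrees. It shows that each of the four properties amounts to avoiding the Turing jump. The same pairs also give a short proof that the hierarchies of preservation of hyperimmunities and of non-$\Sigma^0_1$ definitions agree.
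\end{abstract}

\section{Introduction}

This article gives a short proof of the main theorem of Downey, Greenberg, Harrison-Trainor, Patey and Turetsky~\cite{DGHPT}, which identifies several of the properties used to separate statements in reverse mathematics.

A \emph{problem} $\Psf$ consists of a collection of \emph{instances} and, for each instance, a collection of \emph{solutions}. All of these are sets of integers, and no definability is assumed. To build an $\omega$-model in which $\Psf$ holds and some other statement fails, one typically adds solutions one at a time, while maintaining some weakness of the sets added so far. We recall the three kinds of weakness that concern us. In the definitions below, $1 \leq k \leq \omega$.

\subsection{Cone avoidance}

The standard way to show that a statement is weaker than arithmetic comprehension is to keep a prescribed set from being computed.

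\begin{definition}
$\Psf$ \emph{admits avoidance of $k$ cones} if, whenever $B_i \nleq_T Z$ for all $i<k$, each instance $X \leq_T Z$ has a solution $Y$ with $B_i \nleq_T Z \oplus Y$ for all $i<k$.
\end{definition}

The classical examples are weak K\"onig's lemma, by Jockusch and Soare~\cite{JSoare}, and Ramsey's theorem for pairs, by Seetapun~\cite{SS}. Our proof is organized around one special case.

\begin{definition}
$\Psf$ \emph{admits jump avoidance} if for every $Z$, each instance $X \leq_T Z$ has a solution $Y$ with $Z' \nleq_T Z \oplus Y$.
\end{definition}

\subsection{Preservation of non-$\Sigma^0_1$ definitions}

Wang~\cite{Wang} obtained finer separations by keeping a set from being enumerated.

\begin{definition}
$\Psf$ \emph{admits preservation of $k$ non-$\Sigma^0_1$ definitions} if, whenever none of the sets $(A_i)_{i<k}$ is $Z$-c.e., each instance $X \leq_T Z$ has a solution $Y$ such that none of them is $Z \oplus Y$-c.e.
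\end{definition}

\subsection{Preservation of hyperimmunities}

A function $h$ \emph{dominates} $f$ if $h(n) \geq f(n)$ for all $n$, and $f$ is \emph{$Z$-hyperimmune} if no $Z$-computable function dominates it. Allowing finitely many exceptions $n$ gives the same notion of hyperimmunity. The next property was used by Patey~\cite{PateyIt}.

\begin{definition}
$\Psf$ \emph{admits preservation of $k$ hyperimmunities} if, whenever the functions $(f_i)_{i<k}$ are all $Z$-hyperimmune, each instance $X \leq_T Z$ has a solution $Y$ such that they are all $Z \oplus Y$-hyperimmune.
\end{definition}

\subsection{Summary of the proof and of earlier work}

The theorem of~\cite{DGHPT} says that these three properties coincide for $k=1$, and that they then imply avoidance of $\omega$ cones. The original proof, which is the only one we know of, treats the three equivalences separately. It uses two forcing constructions for $\omega$ cones and two more for hyperimmunity. For non-$\Sigma^0_1$ definitions it uses a finite injury argument, followed by an analysis of semi-computable sets and cototal enumeration degrees.

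We replace all of these by one construction, Lemma~\ref{lem:join}. Posner and Robinson~\cite{PR} proved that for every non-computable $A$ there is a $G$ with $G' \leq_T G \oplus A$. Our construction is the familiar proof of their theorem in which $A$ is taken to be non-c.e.; see Jockusch and Shore~\cite[Theorem 3.1]{JShore}, or the exposition in~\cite[Section 2]{JanS}. The same coding device occurs in~\cite[Lemma 2.2]{DGHPT}. The point we add concerns the decoding. It does not need to compute $A$: an enumeration of $A$ is enough, and so is an enumeration of any set that is correct on the coding locations. Computing one of countably many given sets, dominating a given function and enumerating a given set each provide such an enumeration.

Simultaneous versions of the Posner--Robinson theorem for countably many sets are classical, and we claim no novelty for that consequence of our lemmas. The slicing argument in Lemma~\ref{lem:cones} is in the spirit of Kalimullin's work on $\mathcal{K}$-pairs~\cite{Kal}. None of the results cited in this article is used in the proofs.

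Section~\ref{sec:cones} contains the whole proof of the main theorem. Section~\ref{sec:hierarchy} is a supplement, which reproves the companion result of~\cite{DGHPT} for arbitrary $k$.

We code finite objects by integers, and we allow functions as oracles, since a function has the same degree as its graph. A computation from a partial oracle converges only if all its queries are answered. We write $W^Z_e$ for the domain of $\Phi^Z_e$, and $W^Z_{e,s}$ for the part of it enumerated by stage $s$.

\section{Avoiding cones}\label{sec:cones}

In this section we prove the following. The equivalence of the first four items is~\cite[Theorem 2.1]{DGHPT}.

\begin{theorem}\label{thm:main}
For any problem $\Psf$, these properties are equivalent:
\begin{enumerate}[(1)]
\item avoidance of 1 cone;
\item avoidance of $\omega$ cones;
\item preservation of 1 non-$\Sigma^0_1$ definition;
\item preservation of 1 hyperimmunity;
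\item jump avoidance.
\end{enumerate}
\end{theorem}

Each of (1)--(4) implies (5) as a special case. For (1) and (2), avoid the cone above $Z'$. For (3), use the complement of $Z'$, which is not $Z$-c.e. For (4), let $f(e) = \Phi^Z_e(e)+1$ if this converges, and $f(e)=0$ otherwise. This function is $Z$-hyperimmune and $Z'$-computable, so an oracle relative to which it stays hyperimmune cannot compute $Z'$.

Since (2) implies (1), it remains to derive (2), (3) and (4) from (5). We first give the construction, and then apply it three times.

\subsection{Avoiding the jump}

\begin{definition}
A set $W$ \emph{separates} an ordered pair of sets $(U,V)$ if $U \subseteq W$ and $W \cap V = \emptyset$. The pair is \emph{$Z$-inseparable} if no $Z$-c.e.\ set separates it.
\end{definition}

Thus $(U,V)$ is $Z$-inseparable exactly when, for every $Z$-c.e.\ set $D$, there is an element of $U \setminus D$ or of $V \cap D$.

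\begin{lemma}\label{lem:join}
Let $(U_e,V_e)_{e \in \omega}$ be $Z$-inseparable pairs. There is a $G \geq_T Z$ with the following property. If $H \geq_T G$, and some $H$-c.e.\ set separates $(U_e,V_e)$ for all but finitely many $e$, then $H \geq_T G'$.
\end{lemma}

\begin{proof}
Call $\sigma \in \omega^{<\omega}$ \emph{$e$-halting} if $\Phi_e^{Z \oplus \sigma}(e)$ converges within $|\sigma|$ steps. This property is $Z$-decidable, uniformly in $e$, and it passes to extensions of $\sigma$. We let $G = Z \oplus g$, where $g = \bigcup_e \sigma_e$ is built as follows. Let $\sigma_0$ be empty. Given $\sigma_e$, consider the $Z$-c.e.\ set
\[
D = \{ n : \sigma_e \cat n \text{ has an $e$-halting extension} \}.
\]
Since $D$ does not separate $(U_e,V_e)$, we can act in one of two ways.
\begin{enumerate}[(a)]
\item Choose $n \in U_e \setminus D$, and let $\sigma_{e+1} = \sigma_e \cat n$. This ensures $e \notin G'$.
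\item Choose $n \in V_e \cap D$, and let $\sigma_{e+1} \succeq \sigma_e \cat n$ be $e$-halting and of least possible length. This ensures $e \in G'$.
\end{enumerate}

Now let $H \geq_T G$, and let $W$ be an $H$-c.e.\ set separating $(U_e,V_e)$ for all $e \geq e_0$. Given $e \geq e_0$ and $\sigma_e$, we use $H$ to find $G'(e)$ and $\sigma_{e+1}$. Read $n = g(|\sigma_e|)$. In case (a) we have $n \in W$ and $e \notin G'$, and in case (b) we have $n \notin W$ and $e \in G'$. Enumerate $W$ and $G'$ in parallel until $n$ enters $W$ or $e$ enters $G'$. Exactly one of these events occurs, and it tells us the case, hence $G'(e)$. In case (a), $\sigma_{e+1}$ is $\sigma_e \cat n$. In case (b), it is the shortest $e$-halting initial segment of $g$ that is longer than $\sigma_e$. So, from the finite data $\sigma_{e_0}$ and $G' {\upharpoonright} e_0$, the oracle $H$ computes $G'$.
\end{proof}

\begin{corollary}\label{cor:join}
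Let $\Psf$ admit jump avoidance, and let $(U_e,V_e)_{e\in\omega}$ be $Z$-inseparable pairs. Each instance $X \leq_T Z$ has a solution $Y$ such that no $Z \oplus Y$-c.e.\ set separates all but finitely many of these pairs. In particular, $Y$ can be chosen so that any one given $Z$-inseparable pair is $Z \oplus Y$-inseparable.
\end{corollary}

\begin{proof}
Take $G$ from Lemma~\ref{lem:join}. As $X \leq_T G$, there is a solution $Y$ with $G' \nleq_T G \oplus Y$. Apply the lemma to $H = G \oplus Y$, which computes $Z \oplus Y$. For the last sentence, use a constant sequence of pairs.
\end{proof}

\subsection{Preserving 1 non-$\Sigma^0_1$ definition}

\begin{corollary}\label{cor:nonce}
Jump avoidance implies preservation of 1 non-$\Sigma^0_1$ definition.
\end{corollary}

\begin{proof}
The only set separating $(A,\overline{A})$ is $A$. So this pair is inseparable relative to an oracle exactly when $A$ is not c.e.\ in that oracle. Apply Corollary~\ref{cor:join}.
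\end{proof}

\subsection{Preserving 1 hyperimmunity}

\begin{lemma}\label{lem:hyp}
Let $f$ be $Z$-hyperimmune. There is a $Z$-inseparable pair of disjoint sets which, for each $h$ dominating $f$, is separated by a $Z \oplus h$-computable set.
\end{lemma}

\begin{proof}
Let
\[
U = \{ \la e,n \ra : \la e,n \ra \notin W^Z_e \}
\qquad\text{and}\qquad
V = \{ \la e,n \ra : \la e,n \ra \in W^Z_{e,f(n)} \}.
\]
If $h$ dominates $f$, then $\{ \la e,n \ra : \la e,n \ra \notin W^Z_{e,h(n)} \}$ separates $(U,V)$.

Suppose that $U \subseteq W^Z_e$. Then $\la e,n \ra \in W^Z_e$ for every $n$, since otherwise $\la e,n \ra$ would lie in $U \setminus W^Z_e$. The stage $t(n)$ at which $\la e,n \ra$ enters $W^Z_e$ is therefore a total $Z$-computable function of $n$. So $t(n) < f(n)$ for some $n$, and then $\la e,n \ra \in V \cap W^Z_e$. Hence $W^Z_e$ does not separate $(U,V)$.
\end{proof}

\begin{corollary}
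Jump avoidance implies preservation of 1 hyperimmunity.
\end{corollary}

\begin{proof}
Given a $Z$-hyperimmune $f$, apply Corollary~\ref{cor:join} to the pair from Lemma~\ref{lem:hyp}. As that pair is $Z \oplus Y$-inseparable, no $h \leq_T Z \oplus Y$ dominates $f$.
\end{proof}

\subsection{Avoiding $\omega$ cones}

\begin{lemma}\label{lem:cones}
Suppose that $B_i \nleq_T Z$ for all $i \in \omega$. For each $e$, the following sets of $e$-tuples of binary strings form a $Z$-inseparable pair:
\[
U_e = \{ (\rho_i)_{i<e} : \rho_i \prec B_i \text{ for all } i<e \},
\qquad
V_e = \{ (\rho_i)_{i<e} : \rho_i \not\prec B_i \text{ for all } i<e \}.
\]
\end{lemma}

\begin{proof}
We use induction on $e$. Both $U_0$ and $V_0$ contain the empty tuple, so no set separates them. Suppose that a $Z$-c.e.\ set $W$ separates $(U_{e+1},V_{e+1})$. For an $e$-tuple $u$, let $S_u = \{ \rho : u \cat \rho \in W \}$.

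If $u \in V_e$, then $S_u$ contains only initial segments of $B_e$. If $u \in U_e$, then $S_u$ contains all initial segments of $B_e$. In this second case it must also contain some other string, since $S_u$ is $Z$-c.e.\ and $B_e \nleq_T Z$. Hence the $Z$-c.e.\ set
\[
\{ u : S_u \text{ contains two incomparable strings} \}
\]
separates $(U_e,V_e)$, contrary to the induction hypothesis.
\end{proof}

\begin{corollary}
Jump avoidance implies avoidance of $\omega$ cones.
\end{corollary}

\begin{proof}
Given sets $B_i \nleq_T Z$, apply Corollary~\ref{cor:join} to the pairs from Lemma~\ref{lem:cones}, obtaining a solution $Y$. For each $i$, consider the set of tuples of length greater than $i$ whose entry $\rho_i$ is an initial segment of $B_i$. It is $B_i$-computable, and it separates $(U_e,V_e)$ for every $e > i$. Therefore $B_i \nleq_T Z \oplus Y$.
\end{proof}

Theorem~\ref{thm:main} is now proved.

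\section{The hierarchy of preservations}\label{sec:hierarchy}

Patey~\cite{PateyWeak,PateyIt} showed that preservation of $k$ non-$\Sigma^0_1$ definitions and of $k$ hyperimmunities both become strictly stronger as $k$ grows. So for $k \geq 2$ neither reduces to jump avoidance. They are still equivalent to each other~\cite[Section 3.1]{DGHPT}, and inseparable pairs again give a direct proof.

\begin{theorem}\label{thm:hierarchy}
For $1 \leq k \leq \omega$, a problem admits preservation of $k$ non-$\Sigma^0_1$ definitions if and only if it admits preservation of $k$ hyperimmunities.
\end{theorem}

We have already turned non-c.e.\ sets and hyperimmune functions into inseparable pairs. The next lemma turns the pairs back into objects of either kind. As in~\cite[Section 3.1]{DGHPT}, we build an oracle in columns, of which finitely many are committed at any stage.

\begin{lemma}\label{lem:columns}
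Let $(U_i,V_i)_{i<k}$ be $Z$-inseparable pairs of disjoint sets. There are $G \geq_T Z$, non-$G$-c.e.\ sets $(A_i)_{i<k}$ and $G$-hyperimmune functions $(f_i)_{i<k}$ with the following property. If $H \geq_T G$ and some $H$-c.e.\ set separates $(U_i,V_i)$, then $A_i$ is $H$-c.e.\ and $f_i$ is not $H$-hyperimmune.
\end{lemma}

\begin{proof}
The empty set does not separate $(U_i,V_i)$, so we can fix $u_i \in U_i$. We let $G = Z \oplus g$, where $g$ is the join of \emph{columns} $a_{i,x}, b_{i,x} \colon \omega \to \omega$, for $i<k$ and $x \in \omega$. Call $b_{i,x}$ \emph{good} if it takes a value in $U_i$. Call $a_{i,x}$ \emph{good} if it takes a value in $U_i$ or takes only values in $V_i$. We will make every column good, and put
\[
A_i = \{ x : a_{i,x} \text{ takes a value in } U_i \},
\qquad
f_i(x) = \min \{ s : b_{i,x}(s) \notin V_i \}.
\]
Suppose that an $H$-c.e.\ set $W$ separates $(U_i,V_i)$, where $H \geq_T G$. Then $x \in A_i$ if and only if $a_{i,x}$ takes a value in $W$, so $A_i$ is $H$-c.e. Also, $H$ can find an $s$ with $b_{i,x}(s) \in W$, and any such $s$ is at least $f_i(x)$. So $f_i$ is not $H$-hyperimmune.

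It remains to build $g$. A \emph{condition} is a partial specification of $g$ in which finitely many columns are total, eventually constant and good, and only finitely many other values are given. Each condition has a computable graph. Any unfinished column with index $i$ can be completed by filling its blanks with $u_i$. We interleave these completions with steps that meet, for all $i$ and $e$, the requirements
\[
A_i \neq W^G_e
\qquad\text{and}\qquad
\Phi^G_e \text{ is not a total function dominating } f_i.
\]
Given a condition $p$, choose $x$ such that $p$ gives no value of $a_{i,x}$ or $b_{i,x}$. Let $c$ be the column $a_{i,x}$ for the first requirement, and $b_{i,x}$ for the second. Let $p_n$ extend $p$ by making $c$ constantly $n$. The set
\[
D = \{ n : \Phi_e^{Z \oplus \tau}(x) \text{ converges for some finite $\tau$ compatible with } p_n \}
\]
is $Z$-c.e., so one of two cases holds.

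\emph{Case 1: there is $n \in U_i \setminus D$.} Pass to the condition $p_n$. Then $\Phi^G_e(x)$ diverges, which meets the second requirement. If $c = a_{i,x}$, then $x \in A_i \setminus W^G_e$, which meets the first.

\emph{Case 2: there is $n \in V_i \cap D$.} Let $\tau$ witness that $n \in D$, and let $m = \Phi_e^{Z \oplus \tau}(x)$. If $c = a_{i,x}$, pass to the condition $p_n \cup \tau$. Then $x \in W^G_e \setminus A_i$. If $c = b_{i,x}$, choose $t > m$ beyond every position of $c$ on which $\tau$ is defined. Extend $p \cup \tau$ by setting $c(s) = n$ for $s<t$ and $c(s) = u_i$ for $s \geq t$. This is a condition, and it ensures $f_i(x) = t > m = \Phi^G_e(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
Suppose that $\Psf$ has either of the two properties. Fix an instance $X \leq_T Z$ and $Z$-inseparable pairs $(U_i,V_i)_{i<k}$ of disjoint sets, and apply Lemma~\ref{lem:columns}. Since $X \leq_T G$, there is a solution $Y$ such that either no $A_i$ is $G \oplus Y$-c.e., or every $f_i$ is $G \oplus Y$-hyperimmune. In both cases the lemma shows that all the pairs are $G \oplus Y$-inseparable, and hence $Z \oplus Y$-inseparable. Applied to the pairs from Corollary~\ref{cor:nonce}, this gives preservation of $k$ non-$\Sigma^0_1$ definitions. Applied to the pairs from Lemma~\ref{lem:hyp}, it gives preservation of $k$ hyperimmunities.
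\end{proof}

\begin{thebibliography}{DGH{\textsuperscript{+}}19}

\bibitem[DGH{\textsuperscript{+}}19]{DGHPT}
R.~Downey, N.~Greenberg, M.~Harrison-Trainor, L.~Patey, and D.~Turetsky.
Relationships between computability-theoretic properties of problems.
arXiv:1903.04273, 2019.

\bibitem[JaS21]{JanS}
H.~R. Jananthan and S.~G. Simpson.
Pseudojump inversion in special r.~b.\ $\Pi^0_1$ classes.
arXiv:2102.06135, 2021.

\bibitem[JS72]{JSoare}
C.~G. Jockusch, Jr. and R.~I. Soare.
$\Pi^0_1$ classes and degrees of theories.
\emph{Trans. Amer. Math. Soc.}, 173:33--56, 1972.

\bibitem[JS84]{JShore}
C.~G. Jockusch, Jr. and R.~A. Shore.
Pseudo-jump operators II: Transfinite iterations, hierarchies and minimal covers.
\emph{J. Symbolic Logic}, 49:1205--1236, 1984.

\bibitem[Kal03]{Kal}
I.~Sh. Kalimullin.
Definability of the jump operator in the enumeration degrees.
\emph{J. Math. Log.}, 3:257--267, 2003.

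\bibitem[Pat16]{PateyWeak}
L.~Patey.
The weakness of being cohesive, thin or free in reverse mathematics.
\emph{Israel J. Math.}, 216:905--955, 2016.

\bibitem[Pat17]{PateyIt}
L.~Patey.
Iterative forcing and hyperimmunity in reverse mathematics.
\emph{Computability}, 6:209--221, 2017.

\bibitem[PR81]{PR}
D.~B. Posner and R.~W. Robinson.
Degrees joining to $\mathbf{0}'$.
\emph{J. Symbolic Logic}, 46:714--722, 1981.

\bibitem[SS95]{SS}
D.~Seetapun and T.~A. Slaman.
On the strength of Ramsey's theorem.
\emph{Notre Dame J. Formal Logic}, 36:570--582, 1995.

\bibitem[Wan16]{Wang}
W.~Wang.
The definability strength of combinatorial principles.
\emph{J. Symbolic Logic}, 81:1531--1554, 2016.

\end{thebibliography}

\end{document}
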